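\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Int}{Int}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{{\cal T}}
\def\ti{\tilde}
\def\ol{\overline}

\title{Finite orbits of solvable area preserving actions on $S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We prove that every solvable group of area preserving $C^2$
diffeomorphisms of $S^2$ has a finite orbit.  We also prove that a group
of area preserving $C^1$ diffeomorphisms of $S^2$, all of whose elements
have entropy zero, either has a finite orbit or consists of
pseudo-rotations.  Both statements fail if area is not preserved.
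\end{abstract}

\section{Introduction and Notation}

A group of homeomorphisms has a finite orbit exactly when one of its
finite index subgroups has a global fixed point.  We look for such orbits
for subgroups of $\Diff^r_\mu(S^2)$, the group of $C^r$ diffeomorphisms
of $S^2$ that preserve orientation and a smooth area measure $\mu$ of
total mass one.

Building on work of Bonatti \cite{Bon} and Handel \cite{Han}, Franks,
Handel and Parwani \cite{FHP} showed that an abelian group of orientation
preserving $C^1$ diffeomorphisms of $S^2$ has an orbit with at most two
points.  Rib\'on \cite{Rib} extended this to nilpotent groups, with four
points in place of two.  There is no such theorem for solvable groups.
An irrational rotation of $\R^3$ about the $z$-axis and the shear
$(x,y,z)\mapsto(x+z,y,z)$ generate a metabelian group, which acts
analytically on the sphere of rays.  The rotation has no periodic point
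on the equator and the shear has none off it.  Examples of this kind
appear in \cite{Lima}, \cite{Pl} and \cite{HW}.

Our main result is that an invariant area rules out all such examples.

\begin{thm}\label{main}
Every solvable subgroup of $\Diff^2_\mu(S^2)$ has a finite orbit.
\end{thm}

The group need not be finitely generated.  The full statement,
Theorem~\ref{full}, covers every group with an ascending normal series
whose factors are abelian or locally finite.

The closest earlier result that we know is due to Franks and Handel
\cite{FH2}.  They proved that a solvable subgroup of
$\Diff^\infty_\mu(S^2)$ is virtually abelian provided that it has ``full
support of finite type'', a condition that analytic groups satisfy.  In
general there is no reduction to the abelian, or even the nilpotent,
case.  Take a twist map that rotates infinitely many annuli rigidly, with
orders tending to infinity, and a second map of infinite order supported
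in one small disk in each of these annuli.  They generate a metabelian
group that is not virtually nilpotent.

Call $F\in\Diff^1_\mu(S^2)$ a {\em pseudo-rotation} if it has finite
order or has exactly two periodic points.  Theorem~\ref{main} rests on
the following result, which has no algebraic hypothesis.  Entropy always
means topological entropy.

\begin{thm}\label{zero}
Let $G$ be a subgroup of $\Diff^1_\mu(S^2)$ in which every element has
entropy zero.  Then $G$ has a finite orbit or consists of
pseudo-rotations.
\end{thm}

Dense subgroups of $SO(3)$ show that the second alternative is needed.
The group of linear maps described above has only elements of entropy
zero, so the invariant area is needed too.

These theorems fall short of what we expect to be true, namely that every
subgroup of $\Diff^2_\mu(S^2)$ without a non-abelian free subgroup has a
finite orbit.  We have not been able to prove this, even for amenable
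groups.  Nor do we obtain a bound on the size of the orbit.

Our main tool is the structure theory of entropy zero maps, due to Franks
and Handel \cite{FH1} and to Le Calvez and Tal \cite{LT1,LT2}.
Lemma~\ref{linked} is a version of the linked twist map construction (see
\cite{MRZ}), and Franks and Handel \cite{FH2} used crossing twist annuli
in a similar way to find free subgroups.  The use of multipliers in
Section~\ref{saddles} follows Katok's approach to centralizers
\cite{Kat2}.

A {\em disk} is an open subset of $S^2$ homeomorphic to $\R^2$.  The
boundary of a disk is connected, and the components of the complement of
a continuum are disks.  A set is {\em periodic} for $F$ if it is
invariant under a positive power of $F$.  The following facts about
$F\in\Diff^1_\mu(S^2)$ will be used without comment.  Each component of a
periodic open set is periodic, because area is finite.  An invariant disk
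contains a fixed point, by Poincar\'e recurrence and the Brouwer
translation theorem.  The complement of an invariant disk also contains a
fixed point, by the theorem of Cartwright and Littlewood \cite{CL}.  In
particular a non-trivial pseudo-rotation has exactly two fixed points.

\section{Rotation Functions}

Suppose that $F\in\Diff^1_\mu(S^2)$ fixes distinct points $z$ and $w$.
Blowing up these points gives a homeomorphism of a closed annulus, with
the same entropy as $F$.  Let $\ti F$ be a lift to the universal cover
$\R\times[0,1]$, let $T$ be the unit covering translation, and let $\pi$
be the first coordinate.  The displacement
$$d_m(x)=\pi(\ti F^m(\ti x))-\pi(\ti x)$$
does not depend on the lift $\ti x$ of $x$.

The next theorem was proved in \cite{FH1} for $C^\infty$ maps.  It holds
for non-wandering homeomorphisms of entropy zero, of the closed annulus
and of the sphere respectively, by \cite{LT2} for (1) and by \cite{LT1}
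for (2).

\begin{thm}\label{structure}
Suppose that $F\in\Diff^1_\mu(S^2)$ has entropy zero.
\begin{enumerate}
\item For any $z$, $w$ and $\ti F$ as above, the limit
$\rho(x)=\lim_{m\to\infty} d_m(x)/m$ exists at every point of the closed
annulus and is a continuous function of $x$.
\item The union of the $F$-invariant open annuli that contain no fixed
point is dense in $S^2\setminus\Fix(F)$.
\end{enumerate}
\end{thm}

Since $\rho$ is constant on each boundary circle, it defines a continuous
$F$-invariant function $\rho:S^2\to\R$.  We call it a {\em rotation
function} of $F$ with {\em poles} $z$ and $w$.  At a point of period $k$
that is not a pole, $k\rho$ is an integer.

\begin{lemma}\label{basic}
Suppose that $F\in\Diff^1_\mu(S^2)$ has entropy zero.
\begin{enumerate}
\item A rotation function of $F$ is constant on the closure of any
periodic disk that contains no pole.
\item If a rotation function equals $c$ on a compact periodic set that
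contains no pole, then $d_m/m\to c$ uniformly on that set.
\item For a dense set of $x\in S^2\setminus\Fix(F)$ there is a rotation
function $\rho$ of $F$ with $\rho(x)\notin\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Delta$ is the disk in (1) and $\ti\Delta$ is a lift of it, then
$\ti F^k(\ti\Delta)=T^j(\ti\Delta)$ for some $k>0$ and some $j$.  Thus
$\rho=j/k$ at the recurrent points of $\Delta$, which are dense.  Item
(2) holds because every invariant measure on the set has the same mean
displacement.

For (3), let $U$ be an invariant open annulus without fixed points.  As
$F$ has a fixed point, it preserves each of the two components of
$S^2\setminus U$, and so it has a fixed point in each.  Take these as
poles.  Suppose that $\rho$ equals an integer $j$ on a subset of $U$ of
positive area.  By Atkinson's theorem \cite{At}, $T^{-j}\ti F$ has a
recurrent point in the preimage of $U$, which is a plane.  The Brouwer
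translation theorem then gives a fixed point of $F$ in $U$, which is
impossible.  So $\rho\notin\Z$ almost everywhere in $U$, and (3) follows
from Theorem~\ref{structure}(2).
\end{proof}

\section{Twist Disks}

\begin{defn}
Let $\rho$ be a rotation function of $F$.  A {\em twist family} is a
family of $F$-periodic disks $D_r$, indexed by an open interval, with the
following properties.
\begin{description}
\item[(T1)] $\ol D_s\subset D_r$ for $s<r$, and $D_r=\bigcup_{s<r}D_s$.
\item[(T2)] Each $D_r$ contains exactly one pole and $\partial D_r$
contains none.
\item[(T3)] $\rho$ is constant on each $\partial D_r$, and different $r$
give different constants.
\end{description}
The members of a twist family are called {\em twist disks} of $F$.  The
{\em outer disk} $O_r$ is the component of $S^2\setminus\ol D_r$ that
contains the connected sets $S^2\setminus D_t$ for $t>r$.  The family is
{\em $H$-invariant} if each of its members is invariant under the group
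$H$.
\end{defn}

Note that $\mu(D_r)$ is strictly increasing and lies in $(0,1)$.

\begin{lemma}\label{construct}
Let $\rho$ be a rotation function of $F$ and let $x,y$ be points with
$c:=\rho(x)\ne\rho(y)$.  Let $U_r$ be the component of $\{|\rho-c|<r\}$
that contains $x$, let $Y_r$ be the component of $S^2\setminus U_r$ that
contains $y$, and let $D_r=S^2\setminus Y_r$.  For all small $\delta>0$
the sets $D_r$, $0<r<\delta$, form a twist family.  Moreover $x\in D_r$,
$y\notin\ol D_r$, and $\rho=c\pm r$ on $\partial D_r$.
\end{lemma}

We call this the twist family {\em from $x$ to $y$}.

\begin{proof}
Take $\delta\le|\rho(y)-c|$ so small that $\rho$ does not take a value
$c\pm r$ with $0<r<\delta$ at a pole.  Since $U_r$ is open and connected,
$D_r$ is a disk.  Its boundary is connected and lies in $\partial U_r$,
so $\rho$ is identically $c+r$ or identically $c-r$ there.  This gives
(T3).  The set $U_r$ is periodic.  So is $Y_r$, since it contains a
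neighborhood of $y$ and therefore has positive area.

For $s<r$ we have $\ol U_s\subset U_r$, whence $Y_r\subset\Int Y_s$.  The
continuum $\bigcap_{s<r}Y_s$ contains $Y_r$ and misses
$\bigcup_{s<r}U_s=U_r$, so it equals $Y_r$.  This gives (T1).

The function $\rho$ is not constant on $\ol D_r$.  Nor is it constant on
the closure of the component of $S^2\setminus\ol D_r$ that contains $y$.
By Lemma~\ref{basic}(1) each of these two disks contains a pole, which
gives (T2).
\end{proof}

Suppose that $F$ has entropy zero and is not a pseudo-rotation.  Then
some non-trivial power of $F$ has at least three fixed points.  By
Lemma~\ref{basic}(3) this power has a rotation function that takes a
non-integer value, and it takes an integer value at a third fixed point.
Hence this power of $F$ has a twist family.

\begin{lemma}\label{linked}
Let $D$ and $D'$ be twist disks of $F$ and $F'$.  If the four sets
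$$D\cap D',\qquad D\setminus D',\qquad D'\setminus D,\qquad
S^2\setminus(D\cup D')$$
are non-empty, then some element of $\langle F,F'\rangle$ has positive
entropy.
\end{lemma}

\begin{proof}
Write $D=D_r$ and choose $s<t<r$.  Put $P=D_s$, $Q=O_t$ and
$A=\ol D_t\setminus D_s$.  Then $A$ is compact and disjoint from
$P\cup Q$, and each of $P$ and $Q$ contains a pole.  Every path from $P$
to $Q$ has a subpath in $A$ that joins $\partial D_s$ to $\partial D_t$.
Define $P',Q',A'$ from $D'$ in the same way.  Since
$S^2\setminus D\subset Q$, we can choose the parameters so that each of
$P,Q$ meets each of $P',Q'$.  After replacing $F$ and $F'$ by powers we
may assume that each preserves its own sets.

Choose paths $\sigma_1\subset P'$ and $\sigma_2\subset Q'$ from $P$ to
$Q$, and paths $\sigma_1'\subset P$ and $\sigma_2'\subset Q$ from $P'$ to
$Q'$.  The {\em width} of a path in $A$ is the oscillation of $\pi$ on a
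lift of it.  Each $\sigma_i$ can be extended inside $P$ and $Q$ to a path
joining the poles of $F$.  Hence there is $C>0$ such that every path in
$A$ of width greater than $C$ meets both $\sigma_1$ and $\sigma_2$.

Call a path {\em admissible} for $F$ if it lies in $A$, joins
$\partial D_s$ to $\partial D_t$, and misses $\sigma_1$.  Such paths
exist inside $\sigma_2$, and they have width at most $C$.  Define
admissible paths for $F'$ symmetrically.  A path in $A$ of width greater
than $C$ meets $P'$ and $Q'$ and misses $\sigma_1'$, so it has a subpath
that is admissible for $F'$.

By (T3) and Lemma~\ref{basic}(2), if $m$ is large then there are disjoint
closed intervals $I_0$ and $I_1$ of length $3C$ lying between
$d_m(\partial D_s)$ and $d_m(\partial D_t)$.  The sets
$A_i=A\cap d_m^{-1}(I_i)$ are compact and disjoint.  An admissible path
for $F$ has a subpath in $A_i$ on which $d_m$ runs through all of $I_i$.
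The $F^m$-image of this subpath has width at least $2C$, so it contains an
admissible path for $F'$.  The same holds with the roles of $F$ and $F'$
exchanged.

Put $g=(F')^mF^m$.  For $i=0,1$, every admissible path for $F$ has a
subpath in $A_i$ whose $g$-image is again admissible for $F$.  Therefore
every sequence of $0$'s and $1$'s is the itinerary of a forward $g$-orbit
with respect to $A_0$ and $A_1$, and $g$ has entropy at least $\log2$.
\end{proof}

\begin{prop}\label{laminar}
Let $G$ be a subgroup of $\Diff^1_\mu(S^2)$ and let $N$ be a normal
subgroup whose elements have entropy zero.  Let $\T$ be the set of twist
disks of elements of $N$.
\begin{enumerate}
\item Any two members of $\T$ are disjoint, are nested, or have disjoint
complements.
\item If $D\in\T$, $h\in G$ and $h(D)\ne D$, then $D$ and $h(D)$ are
disjoint or have disjoint complements.  The $G$-orbit of $D$ is finite.
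\item Every rotation function of an element of $N$ is constant on the
boundary of every $D\in\T$.
\item For each $\alpha>0$ there is a normal subgroup of finite index in
$G$ that preserves every $D\in\T$ with $\alpha\le\mu(D)\le1-\alpha$.
\end{enumerate}
\end{prop}

\begin{proof}
Item (1) is Lemma~\ref{linked}.  Since $N$ is normal, $\T$ is
$G$-invariant.  For (2) we must exclude the possibility that $D=D_r$ is
properly contained in $h(D)$.  In that case, for $s<r$ close to $r$, the
disk $h(D_s)$ meets $D$ and is not contained in $D$.  It does not contain
$D$, since it has smaller area, and the complements of $D$ and $h(D_s)$
intersect.  This contradicts (1).  It follows that the translates of $D$
are pairwise disjoint if $\mu(D)\le1/2$, and that their complements are
pairwise disjoint otherwise.  In both cases there are finitely many.

Suppose that a rotation function takes different values at
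$x,y\in\partial D$.  Then $D$ and any member of the twist family from $x$
to $y$ violate (1).  This proves (3).

For (4), consider first the members of $\T$ with area in $[\alpha,1/2]$.
Any two of them are disjoint or nested.  Choose pairwise disjoint ones
$E_1,\dots,E_k$ with $k$ maximal, and suppose that $h$ preserves each
$E_i$.  Any other such disk $D$ is nested with some $E_i$.  If
$D\supset E_i$ then $h(D)=D$ by (2).  If $D\subset E_i$ then $h(D)=D$ by
(2) and the maximality of $k$.  The stabilizer of the $E_i$ has finite
index by (2).  The disks with area in $(1/2,1-\alpha]$ are handled by
applying the same argument to their complements.  Intersect the two
stabilizers and pass to a normal subgroup of finite index.
\end{proof}

\section{A Fixed Point Lemma}

The next lemma produces fixed points for commutators.  It requires no
assumption on the entropy of the elements of $H$.

\begin{lemma}\label{flux}
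Let $H$ be a subgroup of $\Diff^1_\mu(S^2)$ and let $\{D_r\}$ be an
$H$-invariant twist family.  Then $[H,H]$ fixes every point of every
$\partial D_r$.
\end{lemma}

\begin{proof}
Suppose that $n\in[H,H]$ moves $y\in\partial D_r$.  Choose a disk $B$
containing $y$ with $n(B)\cap B=\emptyset$, and choose $a<s<t<r$ with
$B\cap D_a\ne\emptyset$.  The set $V=O_a\cap D_r$ is an open annulus, and
$H$ preserves $V$ and each of its ends.  The set $E=\ol D_t\setminus D_s$
is a compact $H$-invariant subset of $V$.

A smooth arc in $B$ from $D_a$ to $y$ contains an arc $\sigma$ that runs
from one end of $V$ to the other.  The lifts of $\sigma$ cut the
universal cover $\ti V$ into strips.  Number these consecutively from
left to right, and let $\psi(\ti x)$ be the number of the strip that
contains $\ti x$.  For a lift $\ti h$ of an element of $H$, the function
$\psi\circ\ti h-\psi$ descends to a bounded function on $E$.  Let
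$\tau(\ti h)$ be its integral over $E$.  Because $H$ preserves area,
$\tau$ is a homomorphism on the group of all such lifts.  Hence $n$ has a
lift $\ti n$ with $\tau(\ti n)=0$.

Let $\ti\sigma$ be a lift of $\sigma$.  Since $n(\sigma)$ misses
$\sigma$, the line $\ti n(\ti\sigma)$ lies strictly on one side of
$\ti\sigma$, say on the right.  Then $\psi\circ\ti n\ge\psi$, with strict
inequality just to the left of $\ti\sigma$.  As $\sigma$ passes through
the open subset $D_t\setminus\ol D_s$ of $E$, we get $\tau(\ti n)>0$.
This is a contradiction.
\end{proof}

\begin{lemma}\label{small}
Let $G$ and $N$ be as in Proposition~\ref{laminar}, and assume that $N$
contains an element that is not a pseudo-rotation.  For each $\alpha>0$
there is a normal subgroup $H$ of finite index in $G$ with the following
property.  If $n\in N\cap[H,H]$, then for a dense set of
$x\in S^2\setminus\Fix(n)$ there is a twist family of $n$ all of whose
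members contain $x$ and have area less than $\alpha$.
\end{lemma}

\begin{proof}
Fix a twist family of an element of $N$.  After shrinking its index
interval and decreasing $\alpha$, we may assume that its members and
their outer disks all have area at least $\alpha$.  Let $\Delta$ be one
member and let $O$ be its outer disk.  Let $H$ be given by
Proposition~\ref{laminar}(4), so that the family is $H$-invariant.

Let $n\in N\cap[H,H]$, and let $x$ and $\rho$ be as in
Lemma~\ref{basic}(3).  By Lemma~\ref{flux}, $n$ fixes $\partial\Delta$
pointwise, so $\rho$ is equal to an integer on $\partial\Delta$.  Let
$\{D_r\}$ be the twist family from $x$ to a point of $\partial\Delta$,
with $\delta$ so small that $\rho$ is not an integer on any
$\partial D_r$.  The connected set $\partial\Delta$ misses $\partial D_r$
and has a point outside $D_r$, so it misses $D_r$.  Therefore $D_r$
misses $\Delta$ or $O$, and $\mu(D_r)\le1-\alpha$.

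If $\mu(D_s)\ge\alpha$ for some $s$, then the disks $D_r$ with $r>s$ form
an $H$-invariant twist family.  By Lemma~\ref{flux}, $n$ then fixes
$\partial D_r$ pointwise.  This is impossible because $\rho$ is not an
integer there.
\end{proof}

\section{Proof of Theorem~\ref{zero}}

Assume that some element of $G$ is not a pseudo-rotation.  We apply
Proposition~\ref{laminar} with $N=G$.  By item (4) there is a subgroup
$H$ of finite index for which an $H$-invariant twist family exists.  Call
a disk {\em good} if it belongs to such a family.  It suffices to find a
finite $H$-orbit.

The closure of a good disk lies in a larger good disk.  Choose good disks
$Z_1,Z_2,\dots$ with $\ol Z_j\subset Z_{j+1}$ and with $\mu(Z_{j+1})$
within $1/j$ of the supremum of the areas of the good disks that contain
$\ol Z_j$.  Their union $Z$ is an $H$-invariant disk.  A good disk
containing $Z$ would have area $\mu(Z)$, and so would the larger members
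of its family, which is impossible.  Thus
\begin{equation}\label{max}
\text{no good disk contains $Z$.}
\end{equation}

Let $X=S^2\setminus Z$.  If $X$ is a point we are done, so assume that it
is not.  Every neighborhood of a point of $\partial Z$ meets
$\partial Z_j$ for all large $j$.  Lemma~\ref{flux} and
Proposition~\ref{laminar}(3) therefore show that $[H,H]$ fixes
$\partial Z$ pointwise, and that every rotation function of an element of
$G$ is constant on $\partial Z$.

The action of $H$ on $Z$ extends to the prime end compactification
$Z\cup S^1$; see \cite{Ma}.  Normalized area on $Z\setminus Z_j$ is
$H$-invariant, and a weak limit $\nu$ of these measures is an invariant
probability measure on $S^1$.  Consequently the rotation number on $S^1$
is a homomorphism $\vartheta:H\to\R/\Z$, and its kernel fixes the support
of $\nu$ pointwise.

\medskip\noindent{\bf Case 1. }{\em $\vartheta(H)$ is finite.}
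We use the argument of Cartwright and Littlewood \cite{CL}.  Let $e$ be a
prime end fixed by $\ker\vartheta$.  It is defined by a chain of
crosscuts $\sigma_i$ that converge to a single point $\xi\in\partial Z$.
Let $V_i$ be the region cut off by $\sigma_i$.  Let
$h\in\ker\vartheta$, and suppose that $h(\sigma_i)$ misses $\sigma_i$ for
some large $i$.  Then one of $V_i$ and $h(V_i)$ is contained in the
other, and their difference has interior.  This contradicts the
invariance of area.  So $h(\sigma_i)$ meets $\sigma_i$ for all large $i$,
and $h(\xi)=\xi$.  The $H$-orbit of $\xi$ is finite.

\medskip
From now on $\vartheta(H)$ is infinite.  Each $g\in H$ has fixed points
$z\in Z_1$ and $w\in X$.  For any such pair of poles,
\begin{equation}\label{pe}
\rho|_{\partial Z}\equiv\pm\vartheta(g)\pmod 1.
\end{equation}
Indeed, the annulus $Z\setminus\{z\}$ is essential both in
$S^2\setminus\{z,w\}$ and in $(Z\cup S^1)\setminus\{z\}$.  So at almost
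every point of $Z\setminus Z_1$, by recurrence, the translation numbers
computed in these two annuli agree up to a choice of sign.  Average them
over $Z\setminus Z_j$.  The first average tends to the value of $\rho$ on
$\partial Z$.  Along a subsequence, the second tends to the
$\nu$-average of the displacement on $S^1$, which is $\vartheta(g)$
modulo $1$.

\medskip\noindent{\bf Case 2. }{\em $X$ has empty interior.}
Then $X=\partial Z$, so $H$ acts on $X$ through an abelian group.  Choose
$g$ with $\vartheta(g)\ne0$.  By (\ref{pe}), $w$ is the only fixed point
of $g$ in $X$.  Hence $H$ fixes $w$.

\medskip\noindent{\bf Case 3. }{\em $X$ has non-empty interior.}
We first prove the following claim.
\begin{equation}\label{meet}
\text{Any two disks in $X$ with finite $H$-orbits intersect.}
\end{equation}
Suppose that $\Delta_1$ and $\Delta_2$ are disjoint disks of this kind,
and put $q=1/\mu(\Delta_2)$.  Their stabilizer has finite index in $H$.
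It therefore contains an element $g$ for which $\vartheta(g)$ is not a
rational with denominator at most $q$.  Choose fixed points $z\in Z_1$,
$w\in\Delta_1$ and $y\in\Delta_2$ of $g$.  Let $\rho$ be a rotation
function with poles $z$ and $w$, and let $c$ be its value on
$\partial Z$.  By (\ref{pe}), $c$ is not a rational with denominator at
most $q$.  By Lemma~\ref{basic}(1), $\rho$ is equal to an integer on
$\Delta_2$.

Consider the twist family from a point of $\partial Z$ to $y$, in the
notation of Lemma~\ref{construct}.  We have $\partial Z\subset U_r$ and
$\Delta_2\subset Y_r$.  As $Y_r$ is connected, it lies in $\Int X$.
Therefore $Z\subset D_r$, and $w\in Y_r$ by (T2).  By
Proposition~\ref{laminar}(2), the $H$-translates of $Y_r$ are equal or
disjoint, so there are at most $q$ of them.

Suppose that $h(Y_r)\ne Y_r$ for some $h\in H$.  Then $h(Y_r)$ contains a
$g$-periodic point $u$ of period at most $q$.  Since $u\in X\setminus
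Y_r$, it is not a pole, and $\rho(u)$ is a rational with denominator at
most $q$.  If $r$ is small, independently of $h$, it follows that
$|\rho(u)-c|>r$.  The component of $S^2\setminus\ol U_r$ containing $u$
is then a periodic disk, and $\rho$ is not constant on its closure.  This
disk misses $Y_r$ and $\partial Z$, so it contains neither $w$ nor $z$.
That contradicts Lemma~\ref{basic}(1).  Thus $D_r$ is $H$-invariant for
all small $r$.  This contradicts (\ref{max}) and proves (\ref{meet}).

The components of $\Int X$ are disks with finite $H$-orbits.  By
(\ref{meet}) there is only one, which we call $V$.

Next we show that $[H,H]$ acts trivially on $V$.  If $n\in[H,H]$ does
not, then Lemma~\ref{basic}(3) gives $x\in V$ and a rotation function
$\rho$ of $n$ with $\rho(x)\notin\Z$.  This function is equal to an
integer on $\partial Z$, which $n$ fixes pointwise.  Let $\{D_r\}$ be the
twist family from $x$ to a point of $\partial Z$, with $\delta$ so small
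that $\rho$ is not an integer on any $\partial D_r$.  Then $D_r$ misses
$\partial Z$, so $D_r\subset V$.  By (\ref{meet}) and
Proposition~\ref{laminar}(2) the family is $H$-invariant.
Lemma~\ref{flux} now says that $n$ fixes $\partial D_r$ pointwise, which
is a contradiction.

Finally, choose $g\in H$ with $\vartheta(g)\ne0$ and a fixed point
$w\in V$ of $g$.  Suppose that $g$ has a second fixed point $y\in V$.
Take a rotation function with poles $z\in Z_1$ and $w$.  By (\ref{pe}) it
takes different values on $\partial Z$ and at $y$, so there is a twist
family from a point of $\partial Z$ to $y$.  As before, $Z\subset D_r$.
The outer disk $O_r\subset Y_r$ lies in $X$ and has a finite $H$-orbit.
By (\ref{meet}), any two translates of $Y_r$ intersect, and so they are
equal.  This contradicts (\ref{max}).

Thus $w$ is the only fixed point of $g$ in $V$.  Since $H$ acts on $V$
through an abelian group, $H$ fixes $w$.\qed

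\section{Saddle Points}\label{saddles}

The following proposition lets us pass the entropy zero condition up a
normal series.

\begin{prop}\label{step}
Let $G$ be a subgroup of $\Diff^2_\mu(S^2)$, and let $N\subset M$ be
normal subgroups of $G$ with $M/N$ abelian.  Assume that every element of
$N$ has entropy zero, and that $N$ is either trivial or contains an
element that is not a pseudo-rotation.  If some $f\in M$ has positive
entropy, then $G$ has a finite orbit.
\end{prop}

By Katok's theorem \cite{Kat1}, $f$ has a hyperbolic periodic point $p$
with a transverse homoclinic point.  We will show that the orbit $Gp$ is
finite.  Let $W=W^u(p)\cup W^s(p)$.  A {\em vertex} is either $p$ or a
transverse homoclinic point of $p$.  An {\em edge} is a compact arc of
$W^u(p)$ or of $W^s(p)$ whose endpoints are vertices.

By the inclination lemma, every compact arc of $W^u(p)$ is a $C^1$ limit
of arcs of $W^u(p)$ that are disjoint from it.  The same holds for
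$W^s(p)$.  This has two consequences.  Each vertex is an endpoint of
arbitrarily short stable and unstable edges.  Also, each edge is a
Hausdorff limit of thin rectangles, each of which is a Jordan curve made
of four edges.  Fix one such rectangle $\gamma$.

\begin{lemma}\label{edges}
There is a normal subgroup $H$ of finite index in $G$ such that each
$n\in N\cap[H,H]$ preserves every edge, fixes every vertex, and has
$Dn(p)$ equal to the identity.
\end{lemma}

\begin{proof}
If $N$ is trivial take $H=G$.  Otherwise let $\alpha$ be less than the
area of each component of $S^2\setminus\gamma$, and let $H$ be given by
Lemma~\ref{small}.

Suppose that $\{D_r\}$ is a twist family of an element of $N$ whose
members have area less than $\alpha$.  We claim that each $D_r$ misses
$W$.  These disks are $f$-periodic by Proposition~\ref{laminar}(2).  If
$D_r$ meets $W$, then $p\in\ol D_r\subset D_t$ for $t>r$, and so
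$W\subset D_t$.  Then $D_t$ contains a component of $S^2\setminus\gamma$,
contrary to the choice of $\alpha$.

Let $n\in N\cap[H,H]$.  A dense set of points $x\notin\Fix(n)$ lie in a
twist disk $D$ of $n$ of the kind just considered.  The disk $n(D)$ is of
the same kind, and it shares a pole with $D$.  So $x$ and $n(x)$ lie in a
connected set that misses $W$.  It follows that $n$ preserves both sides
of every Jordan curve in $W$, and hence preserves the curve.  Passing to
limits, $n$ preserves every edge and fixes every vertex.  Vertices
accumulate on $p$ along both $W^u(p)$ and $W^s(p)$, so $Dn(p)$ is the
identity.
\end{proof}

\noindent{\bf Proof of Proposition~\ref{step}}\quad
Put $M_0=M\cap H$.  This is a normal subgroup of $G$, and its commutators
lie in the normal subgroup $N\cap[H,H]$.  By Lemma~\ref{edges}, if
$a,b\in M_0$ then $ab$ and $ba$ agree on vertices, send each edge to the
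same set, and have the same values and derivatives on $Gp$.  Replacing
$f$ by a power, we may assume that $f\in M_0$, that $f(p)=p$, and that
$Df(p)$ has eigenvalues $\lambda>1>\lambda^{-1}>0$.

Every point of $M_0p$ is therefore a fixed point of $f$ with these
eigenvalues.  The set of all such fixed points is compact and discrete,
so $M_0p$ is finite, say of cardinality $m$.  Since $M_0$ is normal,
every $M_0$-orbit in $Gp$ has cardinality $m$.  Thus $a^{m!}$ fixes $Gp$
pointwise for all $a\in M_0$.

If $a\in M_0$ fixes $p$, then $Da(p)$ commutes with $Df(p)$.  So it is
diagonal with respect to the hyperbolic splitting, with entries
$\kappa(a)$ and $\kappa(a)^{-1}$.  Let $S$ be the group of those $a$ with
$\kappa(a)>0$.  We claim that there is $\lambda_0>1$ such that each
$a\in S$ satisfies one of the following:
\begin{itemize}
\item $\kappa(a)=1$ and $a$ preserves every edge;
\item $Da(p)$ has an eigenvalue that is at least $\lambda_0$.
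\end{itemize}

To see this, let $I$ be an unstable edge starting at $p$.  The sets
$f^{-k}(a(I))=a(f^{-k}(I))$ shrink to $p$, so $a(I)$ is an arc of
$W^u(p)$.  The same argument applies to stable edges.  Let $u$ and $s$ be
$C^1$ coordinates on $W^u(p)$ and $W^s(p)$ that linearize $f$ \cite{St}.
For a vertex $y$ we have
$$u(a(y))=\lambda^k\,u(a(f^{-k}(y)))\longrightarrow\kappa(a)\,u(y)
\qquad\text{as }k\to\infty.$$
Hence $u(a(y))=\kappa(a)u(y)$, and likewise
$s(a(y))=\kappa(a)^{-1}s(y)$.  If $\kappa(a)=1$, then $a$ fixes every
vertex and so preserves every edge.  Now fix a vertex $y\ne p$.  By
transversality, $(u(y),s(y))$ is isolated among the coordinate pairs of
points of $W^u(p)\cap W^s(p)$.  Therefore $\kappa(S)$ is a discrete
subgroup of the positive reals.  This proves the claim.

Let $\phi=f^{2(m!)}$.  Let $B$ consist of $p$ and the fixed points at
which $D\phi$ has a real eigenvalue at least $\lambda_0$.  The set $B$ is
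compact and discrete, hence finite.  We show that
\begin{equation}\label{B}
h\in G\ \text{ and }\ h(\gamma)\cap\gamma\ne\emptyset
\quad\Longrightarrow\quad h(p)\in B.
\end{equation}
The element $a=h^{-1}\phi h$ lies in $S$.  If $\kappa(a)\ne1$ then
$h(p)\in B$ by the claim.  If $\kappa(a)=1$ then $\phi$ preserves $h(I)$
for each edge $I$ of $\gamma$.  One of these arcs contains a point of
$\gamma$, whose forward or backward $\phi$-orbit converges to $p$.  Thus
$p\in h(W)$.  But $p$ is fixed by $h\phi h^{-1}$, and the only fixed
point of this map in $h(W)$ is $h(p)$.  So $h(p)=p$, and (\ref{B})
follows.

Suppose that $Gp$ is infinite.  Choose $h_1,h_2,\ldots\in G$ with
$h_j(p)\notin h_i(B)$ for all $i<j$.  By (\ref{B}) the curves
$h_i(\gamma)$ are pairwise disjoint.  Let $Q$ be a component of
$S^2\setminus\gamma$ of area at most $1/2$.  The disks $h_i(Q)$ have
equal areas and disjoint boundaries, so they are pairwise disjoint.  This
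is impossible, since $S^2$ has finite area.\qed

\section{Proof of Theorem~\ref{main}}

Pseudo-rotations have to be treated separately.

\begin{lemma}\label{poles}
Let $A$ be a non-trivial normal subgroup of $G\subset\Diff^1_\mu(S^2)$.
If $A$ is locally finite, or if $A$ is abelian and consists of
pseudo-rotations, then $G$ has a finite orbit.
\end{lemma}

\begin{proof}
Suppose that $A$ is locally finite.  Its finite subgroups are
topologically conjugate to subgroups of $SO(3)$.  Any two elements of
order greater than five lie in a cyclic or dihedral group, so they have
the same two fixed points.  If there are such elements, then this pair of
points is $G$-invariant.  If there are none, then $A$ has order at most
$60$.  In that case the fixed points of its non-trivial elements form a
non-empty finite $G$-invariant set.

Suppose that $A$ is abelian, consists of pseudo-rotations, and is not
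locally finite.  Then some $a\in A$ has infinite order.  Any $b\in A$ of
infinite order preserves the pair $\Fix(a)$, so
$\Fix(b)=\Fix(b^2)=\Fix(a)$.  This pair is therefore $G$-invariant.
\end{proof}

Theorem~\ref{main} is a special case of our final result.

\begin{thm}\label{full}
Let $G$ be a subgroup of $\Diff^2_\mu(S^2)$.  Suppose that every
non-trivial quotient of $G$ has a non-trivial normal subgroup that is
abelian or locally finite.  Then $G$ has a finite orbit.
\end{thm}

\begin{proof}
Assume that $G$ has no finite orbit.  Let $A$ be a non-trivial normal
subgroup of $G$ that is abelian or locally finite.  By Lemma~\ref{poles},
$A$ is abelian and contains an element that is not a pseudo-rotation.
Proposition~\ref{step}, with $N$ trivial and $M=A$, shows that every
element of $A$ has entropy zero.

By Zorn's lemma there is a maximal normal subgroup $N\supset A$ all of
whose elements have entropy zero.  Suppose that $N\ne G$, and let $M/N$
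be a non-trivial normal subgroup of $G/N$ that is abelian or locally
finite.  Then every element of $M$ has entropy zero.  In the abelian case
this is Proposition~\ref{step}.  In the locally finite case it holds
because every element of $M$ has a positive power in $N$.  This
contradicts the maximality of $N$.

Hence $N=G$, and Theorem~\ref{zero} gives a finite orbit, contrary to our
assumption.
\end{proof}

\end{document}
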